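\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Iw}{\mathrm{I}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Wak}{\mathscr{W}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\Av}{\mathsf{Av}}
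\newcommand{\sm}{\mathsf{m}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathscr{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The regular quotient in arbitrary characteristic]{The regular quotient of the affine Hecke category in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

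\begin{document}

\begin{abstract}
In this paper we determine, as a monoidal category, the regular quotient of the category of Iwahori-equivariant perverse sheaves on the affine flag variety, for every connected reductive group $G$ and every characteristic $\ell$ of the coefficients different from that of the base field. The description by representations of a regular unipotent centralizer, due to Bezrukavnikov--Riche--Rider under restrictions on $\ell$, holds if and only if $\ell$ does not divide the order of the component group of the center of $G$. In the remaining cases the answer is a convolution category attached to an infinitesimal quotient of this centralizer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The regular quotient}

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. Fix a maximal torus and a Borel subgroup $T \subset B \subset G$, and let $\fR$ be the root system. Let $\bk$ be an algebraic closure of $\mathbb{F}_\ell$, with $\ell \neq p$, and let $\bT \subset \bB \subset \bG$ be the Langlands dual groups over $\bk$. We write $\bU$ for the unipotent radical of $\bB$.

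Let $\Iw$ be the Iwahori subgroup attached to $B$, and $\sfP$ the category of $\Iw$-equivariant perverse $\bk$-sheaves on the affine flag variety $\Fl_G$. Its \emph{regular quotient} $\sfP^0$ is obtained by killing the simple objects whose support is not a point. Convolution induces an exact monoidal product $\star^0$ on $\sfP^0$. The geometric Satake equivalence and Gaitsgory's nearby cycles construction give a monoidal functor $\sZ^0 : \Rep(\bG) \to \sfP^0$, with a monodromy automorphism $\sm^0$.

Bezrukavnikov, Riche and Rider~\cite[Theorem~5.4]{brr} construct a monoidal equivalence
\begin{equation}\label{eqn:brr}
\sfP^0 \cong \Rep(\mathrm{Z}_{\bG}(u)) \quad \text{under which $\sZ^0$ is the restriction functor,}
\end{equation}
where $u \in \bG$ is regular unipotent. They make two assumptions. The first is that $\ell$ is very good, or else that $X^*(T)/\Z\fR$ is free and $X_*(T)/\Z\fR^\vee$ has no $\ell$-torsion. The second is a lower bound on $\ell$ which excludes all bad primes, and requires $\ell>n$ in type $\mathbf{B}_n$, $\ell>19$ in type $\mathbf{E}_7$ and $\ell>31$ in type $\mathbf{E}_8$. Their theorem is the starting point of the modular version~\cite{br2,br3} of Bezrukavnikov's equivalence~\cite{be}. Our goal is to describe $\sfP^0$ with no assumption on $G$ or $\ell$.

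\subsection{Main result}

For a regular unipotent element $u \in \bU$ we consider the scheme-theoretic centralizers and their quotient
\[
Z := \mathrm{Z}_{\bG}(u), \qquad Z_{\bB} := \mathrm{Z}_{\bB}(u), \qquad K := Z/Z_{\bB}.
\]
The scheme $K$ is finite (Lemma~\ref{lem:K}). The category $\Coh^Z(K \times K)$ of equivariant coherent sheaves is the category of $\scO(K)$-bimodules in $\Rep(Z)$, and it is monoidal under tensor product over $\scO(K)$. Its unit is the structure sheaf $\scO_\Delta$ of the diagonal.

Let $\Gamma$ be the $\ell$-primary part of the cokernel of $X_*(T) \to \Hom(\Z\fR,\Z)$. This finite group is dual to the $\ell$-primary torsion subgroup of $X^*(T)/\Z\fR$.

\begin{thm}\label{thm:main}
For any $G$ and any $\ell \neq p$, there exist a regular unipotent element $u \in \bU$ and an equivalence of monoidal categories
\[
\Theta : \sfP^0 \simto \Coh^Z(K \times K)
\]
such that $\Theta \circ \sZ^0$ is the functor $V \mapsto V \otimes \scO_\Delta$, with $\sm^0$ corresponding to the action of $u$ on $V$. Moreover $K \cong \Spec \bk[\Gamma]$, and $\sfP^0 \cong \Rep(Z_{\bB} \times \Gamma)$ as abelian categories.
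\end{thm}

\begin{cor}\label{cor:main}
An equivalence as in~\eqref{eqn:brr} exists if and only if $X^*(T)/\Z\fR$ has no $\ell$-torsion. In particular it exists for all $\ell \neq p$ if the center of $G$ is a torus.
\end{cor}

\begin{proof}
If $\Gamma$ is trivial then $K$ is a reduced point, and Theorem~\ref{thm:main} gives~\eqref{eqn:brr}. Otherwise $\scO_{K \times K}$ is not a subquotient of any $V \otimes \scO_\Delta$, whereas every representation of a subgroup scheme of $\bG$ is a subquotient of a $\bG$-module.
\end{proof}

\begin{rmk}
The first case where~\eqref{eqn:brr} fails is $G=\mathrm{SL}_2$ with $\ell=2$. There the rank-one big tilting perverse sheaf on $G/B=\mathbb{P}^1$ is $\Iw$-equivariant, and its image in $\sfP^0$ is not a subquotient of a central sheaf.
\end{rmk}

\subsection{Earlier work}

In characteristic $0$, the equivalence~\eqref{eqn:brr} goes back to~\cite{bez,ab}. The lower bounds in~\cite{brr} come from the proof that Whittaker averages of central sheaves attached to tilting modules are tilting. Taylor~\cite{taylor} has recently proved this property with integer coefficients, for complex groups and the analytic topology. Transported to the \'etale setting, his theorem would replace these bounds by the condition that $\ell$ is good. That condition and the first assumption above are still used in~\cite[\S\S2.4--2.5]{brr}.

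In the same analytic setting, Dhillon and Taylor~\cite{dt} prove an integral, universal monodromic version of the Arkhipov--Bezrukavnikov equivalence~\cite{ab}, and in a sequel a version of the equivalence of~\cite{be}. They use the tilting property, and their method avoids the regular quotient. Our Theorem~\ref{thm:AB} is an \'etale, non-monodromic counterpart of their first result. It serves here as a tool, and what is new about it is the proof, which uses neither~\cite{taylor} nor~\cite{dt}.

Theorem~\ref{thm:main} is the answer that~\cite{be} suggests, because $(K \times K)/Z$ is the regular part of the underived stack $\bU/\bB \times_{\bG/\bG} \bU/\bB$. We know of no earlier determination of $\sfP^0$ in bad characteristic, or when $\Gamma \neq 1$. The pathologies of the group scheme $Z$ in the latter case are studied by Cotner~\cite[\S5.1]{cotner2}.

\subsection{Strategy of proof}

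Suppose first that the center of $G$ is a torus. For every $\ell$, it is shown in~\cite{brr} that a certain subcategory of $\sfP^0$ is $\Rep(H)$ for some $H \subset Z$. We observe that the resulting fiber functor is faithful on Wakimoto-filtered sheaves. This allows us to build the functor of~\cite{ab} on all $\bB$-equivariant vector bundles on $\bU$, checking each identity on the fiber at $u$.

We then prove that the Whittaker average of this functor is an equivalence, by an induction on weights modeled on Demazure's proof of Bott's theorem~\cite{demazure}. The sheaves we use for this appear in~\cite{bez-tilting}. No tilting modules and no case-by-case analysis are needed. It follows that the subcategory is all of $\sfP^0$ and that $H=Z$.

For general $G$, torus monodromy gives an action of $\Gamma$ on every object of $\sfP^0$. We define $\Theta$ through the action of $\sfP^0$ on the Iwahori--Whittaker category, following the double centralizer principle recalled in~\cite[\S1.3]{dt}. A computation with loop rotation shows that $\Theta$ detects the action of $\Gamma$, and this forces it to be an equivalence.

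\subsection{Contents}

Section~\ref{sec:prelim} treats the dual group, and Section~\ref{sec:reminder} states the results of~\cite{brr} that we use. The functor is constructed in Section~\ref{sec:functor}, and its Whittaker average is studied in Section~\ref{sec:IW}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:connected} when the center is a torus, and in Section~\ref{sec:general} in general.

\section{Preliminaries on the dual group}\label{sec:prelim}

In this section we collect the facts we need about $\bG$. We set $\Lambda=X^*(\bT)=X_*(T)$. As in~\cite{brr}, the roots of $B$ and of $\bB$ are the negative ones. The letter $\alpha$ will denote a simple root of $\bG$. We set $\hgt(\lambda)=\langle \lambda, 2\rho \rangle$, where $2\rho$ is the sum of the positive roots of $G$.

\subsection{Centralizers}\label{ss:centralizers}

Let $\bP_\alpha \supset \bB$ be the minimal parabolic subgroup attached to $\alpha$, and $\bN_\alpha$ its unipotent radical. Then $\bN_\alpha$ is the zero scheme of a $\bB$-eigenvector $x_\alpha \in \scO(\bU)$ of weight $\alpha$, for the conjugation action. An element $u \in \bU$ is regular if and only if $x_\alpha(u) \neq 0$ for all $\alpha$. In this case it follows that the roots are trivial on $Z_{\bB}$.

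If the derived subgroup $\mathscr{D}\bG$ is simply connected, then
\begin{equation}\label{eqn:cotner}
Z=Z_{\bB};
\end{equation}
see~\cite{cotner} and~\cite[Proposition~2.2]{brr}. In general, let $\bG' \to \bG$ be a central extension by a torus $S$, with $\mathscr{D}\bG'$ simply connected. We identify $\bU$ with the corresponding subgroup of $\bG'$.

\begin{lem}\label{lem:K}
The subgroup $Z_{\bB}$ is normal in $Z$ and equals $\mathrm{Z}_{\bG'}(u)/S$. The quotient $K$ embeds in the identity component of the finite diagonalizable group $S \cap \mathscr{D}\bG'$.
\end{lem}

\begin{proof}
The commutator $g \mapsto gug^{-1}u^{-1}$, computed in $\bG'$, is a homomorphism $Z \to S \cap \mathscr{D}\bG'$. Its kernel $\mathrm{Z}_{\bG'}(u)/S$ is contained in $Z_{\bB}$ by~\eqref{eqn:cotner}. It contains $Z_{\bB}$ because $S \cap \bU$ is trivial. Finally, if $s \in S(\bk)$ is in the image then $su$ is unipotent, so $s=1$.
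\end{proof}

\subsection{Equivariant vector bundles}\label{ss:bundles}

Let $\sfV \subset \Coh^{\bB}(\bU)$ be the exact category of equivariant vector bundles. Write $\scO=\scO_{\bU}$ and $\scO(\lambda)=\bk_\lambda \otimes \scO$. We call \emph{basic} the finite direct sums of bundles $V \otimes \scO(\lambda)$ with $V \in \Rep(\bG)$.

Let $\bP$ be $\bB$ or $\bP_\alpha$. Twisting by an ample line bundle on $\bG/\bP$, one sees that any object of $\Rep(\bP)$ is a quotient of a module $V \otimes \bk_\chi$, with $V \in \Rep(\bG)$ and $\chi \in X^*(\bP)$. By duality it also embeds in such a module. Hence any object of $\Coh^{\bB}(\bU)$ is a quotient of a basic bundle. Since $\bU$ is smooth, we have $\Db\sfV \cong \Db\Coh^{\bB}(\bU)$.

For $E \in \sfV$, let $F_nE$ be the subsheaf generated by the sections that are weight vectors of height at most $n$. It is $\bB$-stable. The algebra $\scO(\bU)$ is polynomial, on weight vectors of positive height. By the graded Nakayama lemma, $E$ therefore has a basis of weight vectors, and short exact sequences in $\sfV$ split $\bT$-equivariantly. Consequently:
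\begin{itemize}
\item $F_nE/F_{n-1}E$ is a sum of line bundles $\scO(\lambda)$ with $\hgt(\lambda)=n$, so these line bundles, for $\lambda \in \Lambda$, generate $\Db\Coh^{\bB}(\bU)$;
\item the filtration is functorial and compatible with tensor products, and each $F_n$ is exact on $\sfV$.
\end{itemize}
The fiber $E|_u$ is thus a filtered $Z_{\bB}$-module. A morphism in $\sfV$ whose cokernel is a vector bundle induces a \emph{strict} map on fibers. (A filtered map $f : M \to N$ is strict if $f(F_nM)=f(M) \cap F_nN$ for all $n$.)

\subsection{Two vanishing statements}

Let $\scO_\alpha$ be the structure sheaf of $\bN_\alpha$. For $\mu \in \Lambda$ we have an exact sequence
\begin{equation}\label{eqn:divisor}
0 \to \scO(\mu+\alpha) \xrightarrow{x_\alpha} \scO(\mu) \to \scO_\alpha(\mu) \to 0.
\end{equation}

\begin{lem}\label{lem:coherent}
In $\Coh^{\bB}(\bU)$ the following hold.
\begin{enumerate}
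\item We have $\Ext^\bullet(\scO,\scO)=\bk$, and $\Ext^\bullet(\scO,\scO(\lambda))=0$ for $\lambda \neq 0$ dominant.
\item If $\langle \mu,\alpha^\vee \rangle=-1$ and $M \in \Rep(\bP_\alpha)$, then $\Ext^\bullet(\scO, M \otimes \scO_\alpha(\mu))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Ext^\bullet(\scO,-)$ is the $\bB$-cohomology of global sections. We have $\mathsf{H}^\bullet(\bB,\bk)=\bk$, and $\mathsf{H}^\bullet(\bB,\bk_\nu)=0$ unless $-\nu$ is a sum of positive roots~\cite[II.4.10]{jantzen}. The weights of $\scO(\bU)/\bk$ are nonzero sums of positive roots, and (1) follows. For (2), note that $M \otimes \scO(\bN_\alpha)$ is a $\bP_\alpha$-module and that $R\Ind_{\bB}^{\bP_\alpha}(\bk_\mu)=0$~\cite[II.5.2]{jantzen}. We conclude by the tensor identity.
\end{proof}

\section{Central sheaves and the regular quotient}\label{sec:reminder}

In this section we recall the results of~\cite{brr} on which we rely. None of them requires a bound on $\ell$.

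\subsection{Arbitrary groups}

Let $W=\Wf \ltimes \Lambda$ be the extended affine Weyl group, with translations $\st(\lambda)$. For $w \in W$ let $\Delta_w$, $\nabla_w$, $\IC_w$ be the standard, costandard and simple objects of $\sfP$. We write $\star$ for convolution, $\delta$ for its unit, and $\Pi : \sfP \to \sfP^0$ for the quotient functor.

\smallskip
(A) \emph{Central sheaves} \cite[\S\S4.2--4.3]{brr}, after~\cite{gaitsgory,ar}. There is an exact monoidal functor $\sZ : \Rep(\bG) \to \sfP$ with a tensor automorphism $\sm$. For any perverse sheaf $\scF$ on $\Fl_G$, the complex $\scF \star \sZ(V)$ is perverse. For $\scF$ in the equivariant derived category there are natural isomorphisms
\[
\sigma_{V,\scF} : \sZ(V) \star \scF \simto \scF \star \sZ(V),
\]
which make $\sZ$ a central functor. They are obtained by identifying both sides with the same complex of nearby cycles, so they intertwine $\sm_V \star \id$ and $\id \star \sm_V$.

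\smallskip
(B) \emph{Standard objects} \cite[\S4.4]{brr}. We have $\Delta_w \star \Delta_y \cong \Delta_{wy}$ and $\nabla_w \star \nabla_y \cong \nabla_{wy}$ when lengths add, and $\Delta_w$ is inverse to $\nabla_{w^{-1}}$. The socle of $\Delta_w$ is a simple object supported on a point.

\smallskip
(C) \emph{Wakimoto sheaves} \cite[\S\S4.5--4.6]{brr}. There are objects $\Wak_\lambda \in \sfP$, supported on the closure of the orbit of $\st(\lambda)$, with $\Wak_\lambda \star \Wak_\mu \cong \Wak_{\lambda+\mu}$. We have $\Wak_\lambda=\nabla_{\st(\lambda)}$ for $\lambda$ dominant and $\Wak_\lambda=\Delta_{\st(\lambda)}$ for $\lambda$ antidominant. Moreover $\End(\Wak_\lambda)=\bk$, $\Ext^1(\Wak_\lambda,\Wak_\lambda)=0$, and $\Hom^\bullet(\Wak_\lambda,\Wak_\mu)=0$ unless $\lambda-\mu$ is a sum of positive roots of $\bG$.

Hence an iterated extension $X$ of Wakimoto sheaves has a unique filtration $F_\bullet X$ such that $F_nX/F_{n-1}X$ is a direct sum of objects $\Wak_\lambda$ with $\hgt(\lambda)=n$. This filtration is functorial and compatible with convolution. Each $\sZ(V)$ is such an extension, and $\Wak_\lambda$ occurs in it $\dim V_\lambda$ times.

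\smallskip
(D) \emph{The quotient} \cite[\S\S5.1, 5.3]{brr}. For $X,Y \in \sfP$, the object $\pH^n(X \star Y)$ is killed by $\Pi$ if $n \neq 0$, or if $\Pi$ kills $X$ or $Y$. Thus $\Pi \pH^0(X \star Y)$ defines the exact product $\star^0$, and $\sZ^0=\Pi \circ \sZ$ is a central functor.

\subsection{Groups whose center is a torus}

\emph{From here to the end of Section~\ref{sec:connected} we assume that $X^*(T)/\Z\fR$ is free.} Equivalently, $\mathscr{D}\bG$ is simply connected.

\smallskip
(E) \emph{Iwahori--Whittaker sheaves} \cite[\S\S7.1--7.3]{brr}. Let $\sfD_{\IW}$ be the Iwahori--Whittaker derived category of $\Fl_G$, with perverse heart $\sfP_{\IW}$. Its standard and costandard objects satisfy $\Hom^\bullet(\Delta^{\IW}_\lambda,\nabla^{\IW}_\mu)=\bk$ if $\lambda=\mu$, and $0$ otherwise. The object $\Delta^{\IW}_0=\nabla^{\IW}_0$ is simple.

The functor $\Av=\Delta_0^{\IW} \star (-)$ is t-exact. For $w \in \Wf\st(\lambda)$ it sends $\Delta_w$ to $\Delta^{\IW}_\lambda$ and $\nabla_w$ to $\nabla^{\IW}_\lambda$. It sends $\IC_w$ to the simple object $\IC^{\IW}_\lambda$ if $w$ is minimal in this coset, and to $0$ otherwise. It induces a fully faithful functor $\sfP^{\mathrm{asp}} \to \sfP_{\IW}$, where $\sfP^{\mathrm{asp}}=\sfP/\ker(\Av)$. The functor $\Pi$ factors through $\sfP^{\mathrm{asp}}$. We denote by $\sfP_{\IW}^0$ the Serre quotient of $\sfP_{\IW}$ by the objects $\Av(\IC_w)$ with $w$ of positive length.

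\smallskip
(F) \emph{The fiber functor} \cite[Proposition~5.8, Theorem~6.1]{brr}. Let $\widetilde{\sfP}^0 \subset \sfP^0$ be the full subcategory of subquotients of the objects $\sZ^0(V)$. There exist a regular unipotent element $u \in \bG$, a subgroup scheme $H \subset \mathrm{Z}_{\bG}(u)$ and a monoidal equivalence $\omega : \widetilde{\sfP}^0 \simto \Rep(H)$ such that $\omega \circ \sZ^0$ is the restriction functor and $\omega(\sm_V^0)$ is the action of $u$.

\smallskip
We write $\omega(X)$ for $\omega(\Pi X)$. The space $\omega(\Wak_\lambda)$ is invertible, hence is a line. For $X \in \widetilde{\sfP}^0$, the map $\omega(\sigma_{V,X})$ is the flip of tensor factors. Indeed this is an axiom of central functors when $X=\sZ^0(V')$, and it passes to subquotients by naturality.

\begin{lem}\label{lem:normalize}
After conjugating the data in {\rm (F)} by an element of $\bG$, we have
\[
\omega(F_n\sZ(V))=\bigoplus_{\hgt(\lambda) \leq n} V_\lambda \qquad \text{for all $V$ and $n$.}
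\]
Then $u \in \bU$, $H \subset Z_{\bB}$, and $\omega(\Wak_\lambda) \cong \bk_\lambda$ as $H$-modules.
\end{lem}

\begin{proof}
By~\cite[\S6.1]{brr}, the filtration $\omega(F_\bullet \sZ(V))$ is split by a cocharacter $\gamma$ of $\bG$. After conjugation, $\gamma$ is a dominant cocharacter of $\bT$. For $\lambda$ dominant and $V=\Ind_{\bB}^{\bG}(\bk_\lambda)$, the top degree of the filtration is $\langle \lambda,\gamma \rangle$, and by (C) it is also $\hgt(\lambda)$. So $\gamma=2\rho$, and the stabilizer of the filtration is $\bB$. It contains $H$ and $u$. The top graded piece for this $V$ gives the last claim for dominant $\lambda$. The general case follows by multiplicativity.
\end{proof}

\section{From vector bundles to perverse sheaves}\label{sec:functor}

In this section we construct the Arkhipov--Bezrukavnikov functor on $\sfV$.

\subsection{Statement}

Let $\sfW \subset \sfP$ be the full subcategory of iterated extensions $X$ of Wakimoto sheaves such that $\Pi X \in \widetilde{\sfP}^0$. It is stable under $\star$, and $\omega$ is a monoidal functor from $\sfW$ to filtered $H$-modules.

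\begin{prop}\label{prop:functor}
There is a monoidal functor $\Phi : \sfV \to \sfW$ which preserves short exact sequences, and satisfies $\Phi(V \otimes \scO(\lambda))=\sZ(V) \star \Wak_\lambda$. The composition $\omega \circ \Phi$ is isomorphic to the functor $E \mapsto E|_u$ with values in $\Rep(H)$.
\end{prop}

\subsection{Strict morphisms}

\begin{lem}\label{lem:strict}
Let $f : X \to Y$ be a morphism in $\sfW$.
\begin{enumerate}
\item If $\omega(f)=0$, then $f=0$.
\item If $\omega(f)$ is strict, then $\ker(f)$ and $\cok(f)$ belong to $\sfW$. Their images under $\omega$ are $\ker \omega(f)$ and $\cok \omega(f)$, with the induced filtrations.
\item Assume that $\omega(f)$ is strict and surjective, and let $Y' \in \sfW$. If $g : \omega(Y) \to \omega(Y')$ is a linear map such that $g \circ \omega(f)$ comes from a morphism $X \to Y'$, then $g$ comes from a morphism $Y \to Y'$.
\end{enumerate}
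\end{lem}

\begin{proof}
(1) Suppose first that $X=\Wak_\lambda$. Convolving with $\Wak_{-\lambda}$, we may assume that $X=\delta$. A nonzero morphism from $\delta$ is injective, so $\Pi$ does not kill it. In general, choose $\Wak_\lambda \subset X$ with quotient in $\sfW$. Then $f$ factors through this quotient, and we conclude by induction.

(2) We use induction on the number of heights occurring in $X \oplus Y$. Let $n$ be the largest one, and let $f' : F_{n-1}X \to F_{n-1}Y$ and $\bar f : X/F_{n-1}X \to Y/F_{n-1}Y$ be induced by $f$. The map $\omega(f')$ is strict, so the claim holds for $f'$. By (C), $\bar f$ is given by scalar matrices. Its kernel and cokernel are therefore sums of Wakimoto sheaves of height $n$.

Strictness shows that $\omega$ kills the connecting morphism $\ker(\bar f) \to \cok(f')$. By (1) this morphism is zero. The snake lemma now presents $\ker(f)$ as an extension of $\ker(\bar f)$ by $\ker(f')$, and likewise for the cokernels. This proves the claim.

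(3) By (2), $f$ is surjective and $\ker(f) \in \sfW$. By (1), the given morphism $X \to Y'$ vanishes on $\ker(f)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:functor}}

A \emph{model} of $E \in \sfV$ is an object $X \in \sfW$ with an isomorphism of filtered $H$-modules $\omega(X) \cong E|_u$. Once models are chosen, we say that a morphism $f$ in $\sfV$ \emph{lifts} if $f|_u$ comes from a morphism between the models. The lift is unique by Lemma~\ref{lem:strict}(1). Sums, composites and tensor products of morphisms which lift also lift. By Lemma~\ref{lem:strict}(3) we have the following descent principle:
\begin{equation}\label{eqn:descent}
\text{if $q$ is surjective, and $q$ and $f \circ q$ lift, then $f$ lifts.}
\end{equation}

\emph{Step 1: basic bundles.} By Lemma~\ref{lem:normalize}, $\sZ(V) \star \Wak_\lambda$ is a model of $V \otimes \scO(\lambda)$. These models are compatible with tensor products. Indeed $\sigma$ lifts the flip, and any isomorphism $\Wak_\lambda \star \Wak_\mu \cong \Wak_{\lambda+\mu}$ can be rescaled as needed. Morphisms of $\bG$-modules lift, and in particular so do evaluation and coevaluation maps. Hence a morphism $V_1 \otimes \scO(\lambda_1) \to V_2 \otimes \scO(\lambda_2)$ lifts as soon as one of its adjoints
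\[
V_2^* \otimes V_1 \otimes \scO \to \scO(\lambda_2-\lambda_1), \qquad \scO \to V_2 \otimes V_1^* \otimes \scO(\lambda_2-\lambda_1)
\]
does.

\emph{Step 2: morphisms of basic bundles induced by morphisms of $\bB$-modules lift.} By Step 1 it is enough to treat a nonzero map $V \to \bk_\lambda$. By Frobenius reciprocity, $\lambda$ is dominant and this map is the composition of a $\bG$-morphism $V \to \Ind_{\bB}^{\bG}(\bk_\lambda)$ with the projection to $\bk_\lambda$. Up to a scalar, the projection is the image under $\omega$ of the map from $\sZ(\Ind_{\bB}^{\bG}(\bk_\lambda))$ to its top graded piece $\Wak_\lambda$.

\emph{Step 3: all morphisms of basic bundles lift.} For $N \in \Rep(\bG)$, matrix coefficients give a $\bB$-equivariant map $c_N : N^* \otimes N \to \scO(\bU)$, hence a morphism $\tau_N : N^* \otimes N \otimes \scO \to \scO$. Its fiber at $u$ is $\xi \otimes v \mapsto \xi(uv)$. So $\tau_N$ lifts, to $\sZ(\mathrm{ev}) \circ (\id \star \sm_N)$.

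By Step 1 it is enough to treat a nonzero morphism $f : \scO \to V \otimes \scO(\lambda)$, that is, a $\bB$-invariant vector in $V \otimes \bk_\lambda \otimes \scO(\bU)$. For a suitable $N$, this vector is in the image of $\id \otimes c_N$. Let $M$ be the preimage of the line $\bk f$, and choose a surjection of $\bB$-modules $V_1 \otimes \bk_{\lambda_1} \to M$. The inclusion of $M$ and its projection onto $\bk f$ give morphisms
\[
g : V_1 \otimes \scO(\lambda_1) \to V \otimes \scO(\lambda) \otimes N^* \otimes N, \qquad q : V_1 \otimes \scO(\lambda_1) \twoheadrightarrow \scO,
\]
with $f \circ q=(\id \otimes \tau_N) \circ g$. Both $g$ and $q$ lift by Step 2. Hence $f$ lifts by~\eqref{eqn:descent}.

\emph{Step 4: all bundles.} For each $E \in \sfV$ choose a presentation $P_1 \to P_0 \to E \to 0$ by basic bundles, taking the trivial one when $E$ is basic. Let $\Phi(E)$ be the cokernel of the lift of $P_1 \to P_0$. By~\S\ref{ss:bundles} and Lemma~\ref{lem:strict}(2), it is a model of $E$, and $P_0 \to E$ lifts.

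Let $f : P \to E$ be a morphism with $P$ basic. Choose a basic bundle $P'$ surjecting onto $P \times_E P_0$. The surjection $P' \to P$ lifts, and so does $P' \to P_0 \to E$. Hence $f$ lifts by~\eqref{eqn:descent}. Now for any $f : E \to E'$, the composite $P_0 \to E \to E'$ lifts, so $f$ lifts by~\eqref{eqn:descent} again. This defines the functor $\Phi$, with $\omega\Phi(E) \cong E|_u$.

For a short exact sequence $0 \to E' \to E \to E'' \to 0$, Lemma~\ref{lem:strict}(2) shows that $\Phi(E) \to \Phi(E'')$ is surjective with kernel in $\sfW$. The map from $\Phi(E')$ to this kernel becomes a filtered isomorphism under $\omega$. By the same lemma it is an isomorphism.

Finally, $\Phi(E) \star \Phi(E')$ and $\Phi(E \otimes E')$ are two models of $E \otimes E'$. The surjection $P_0 \otimes P_0' \to E \otimes E'$ lifts for both of them. By~\eqref{eqn:descent} the identity lifts in both directions, giving an isomorphism between them. Naturality and associativity can be checked after applying the faithful functor $\omega$, where they are clear. \qed

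\section{The Iwahori--Whittaker category}\label{sec:IW}

In this section we prove that the Whittaker average of $\Phi$ induces a derived equivalence.

\subsection{Statement}

The exact functor $\Av \circ \Phi : \sfV \to \sfP_{\IW}$, followed by the realization functor, defines a triangulated functor
\[
\Psi : \Db\Coh^{\bB}(\bU) \cong \Db\sfV \to \Db\sfP_{\IW} \to \sfD_{\IW}.
\]
It sends $\scO$ to $\Delta_0^{\IW}$.

\begin{thm}\label{thm:AB}
The functor $\Psi$ is an equivalence.
\end{thm}

\subsection{Minimal parabolic subgroups}

The next lemma is the constructible counterpart of Lemma~\ref{lem:coherent}(2).

\begin{lem}\label{lem:constructible}
If $\langle \mu,\alpha^\vee \rangle=-1$ and $M \in \Rep(\bP_\alpha)$, then
\[
\Hom^\bullet \bigl( \Delta_0^{\IW}, \Psi(M \otimes \scO_\alpha(\mu)) \bigr)=0.
\]
\end{lem}

\begin{proof}
Set $s=s_\alpha$ and $\varpi=\mu+\alpha$, so that $\langle \varpi,\alpha^\vee \rangle=1$ and $s(\varpi)=\mu$. We first check the Bernstein relation
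\begin{equation}\label{eqn:bernstein}
\Wak_\varpi \cong \nabla_s \star \Wak_\mu \star \nabla_s.
\end{equation}
If $\varpi$ is dominant, then by~\cite[Lemma~6.3]{brr} we have $\Wak_\varpi \cong \nabla_{\st(\varpi)s} \star \nabla_s$ and $\Wak_\mu \cong \Delta_s \star \nabla_{\st(\varpi)s}$, whence~\eqref{eqn:bernstein}. Such a $\varpi$ exists because $\mathscr{D}\bG$ is simply connected. Any other $\varpi$ is obtained from it by adding and subtracting dominant weights $\nu$ orthogonal to $\alpha^\vee$. For such $\nu$, lengths add in $s\,\st(\nu)=\st(\nu)\,s$, so $\Wak_\nu$ commutes with $\nabla_s$. This proves~\eqref{eqn:bernstein} in general.

Let $\epsilon : \nabla_s \to \delta$ be the surjection with kernel $\IC_s$. The cone of
\[
\epsilon \star \id \star \epsilon : \Wak_\varpi \to \Wak_\mu
\]
is an extension of $\IC_s \star \Wak_\mu \star \nabla_s[1]$ and $\Wak_\mu \star \IC_s[1]$. By (D) this morphism becomes invertible in $\sfP^0$, so it is nonzero. The morphism $\Phi(x_\alpha) : \Wak_\varpi \to \Wak_\mu$ is also nonzero, since $x_\alpha(u) \neq 0$. By Lemma~\ref{lem:strict}(1), these two morphisms are proportional. Since $\Delta_0^{\IW} \star \IC_s=0$, the sequence~\eqref{eqn:divisor} gives
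\[
\Psi(\scO_\alpha(\mu)) \cong \Av(\Wak_\mu) \star \IC_s[1].
\]
By monoidality of $\Phi$ and centrality of $\sZ$, for $V \in \Rep(\bG)$ we deduce that
\[
\Psi(V \otimes \scO_\alpha(\mu)) \cong \Av(\Wak_\mu) \star \IC_s \star \sZ(V)[1] \cong \Av(\Wak_\mu \star \sZ(V)) \star \IC_s[1].
\]

Let $\pi_s$ be the $\mathbb{P}^1$-fibration from $\Fl_G$ to the partial affine flag variety attached to $s$. Up to shift, $(-) \star \IC_s$ is $\pi_s^!\pi_{s!}$. So $\pi_{s!}\Delta_0^{\IW}=0$, and by adjunction $\Hom^\bullet(\Delta_0^{\IW}, Y \star \IC_s)=0$ for all $Y$. This proves the lemma for $M=V$. Replacing $\mu$ by $\mu+\chi$, we obtain it for $M=V \otimes \bk_\chi$ with $\chi \in X^*(\bP_\alpha)$.

For general $M$, denote by $h^i(M)$ the degree-$i$ part of the space under consideration. The complex $\Psi(M \otimes \scO_\alpha(\mu))$ is the cone of a morphism of perverse sheaves, so $h^i(M)=0$ for $i<-1$. Choose an exact sequence of $\bP_\alpha$-modules
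\[
0 \to M \to V \otimes \bk_\chi \to M' \to 0.
\]
Then $h^i(M) \cong h^{i-1}(M')$. By induction on $i$, we obtain $h^i(M)=0$ for all $i$ and all $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AB}}

Let $\mathsf{T}$ be the triangulated subcategory of objects $E$ for which $\Psi$ induces an isomorphism
\[
\Ext^\bullet(\scO,E) \simto \Hom^\bullet(\Delta_0^{\IW},\Psi(E)).
\]
For $\lambda$ dominant we have $\Psi(\scO(\lambda))=\nabla_\lambda^{\IW}$. So $\scO(\lambda) \in \mathsf{T}$, by (E) and Lemma~\ref{lem:coherent}(1). By Lemmas~\ref{lem:coherent}(2) and~\ref{lem:constructible}, $\mathsf{T}$ also contains the sheaves $M \otimes \scO_\alpha(\mu)$ considered there.

We claim that $\scO(\lambda) \in \mathsf{T}$ for all $\lambda$. We argue by descending induction on the height, within the finite set of weights in the convex hull of a $\Wf$-orbit. If $\lambda$ is not dominant, choose $\alpha$ with $n:=-\langle \lambda,\alpha^\vee \rangle>0$. The weights $\lambda+j\alpha$ with $1 \leq j \leq n$ lie on the segment from $\lambda$ to $s_\alpha(\lambda)$, so the corresponding line bundles belong to $\mathsf{T}$. By~\eqref{eqn:divisor}, so do the sheaves $\scO_\alpha(\lambda+j\alpha)$ with $1 \leq j \leq n-1$.

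Choose $\varpi$ with $\langle \varpi,\alpha^\vee \rangle=1$, and set $M=\Ind_{\bB}^{\bP_\alpha}(\bk_{s_\alpha(\lambda+\varpi)})$. Its weights are the $\lambda+\varpi+j\alpha$ with $0 \leq j \leq n-1$, each with multiplicity one. Thus $M \otimes \scO_\alpha(-\varpi)$, which belongs to $\mathsf{T}$, has a filtration with subquotients $\scO_\alpha(\lambda+j\alpha)$ for $0 \leq j \leq n-1$. Hence $\scO_\alpha(\lambda) \in \mathsf{T}$. Using~\eqref{eqn:divisor} once more, we obtain $\scO(\lambda) \in \mathsf{T}$.

For $E \in \sfV$ we have a natural isomorphism $\Psi(E \otimes \scO(\lambda)) \cong \Psi(E) \star \Wak_\lambda$. It is compatible with $\Ext$-groups between vector bundles. Indeed, any $\Ext$-class is a composite of morphisms in $\sfV$ and of connecting morphisms of short exact sequences in $\sfV$, and the connecting morphism of a short exact sequence of perverse sheaves is unique. Since $\Wak_\lambda$ is invertible, the claim implies that $\Psi$ is bijective on $\Ext^\bullet(\scO(\lambda),\scO(\mu))$ for all $\lambda,\mu$. These line bundles generate the derived category, so $\Psi$ is fully faithful.

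The Grothendieck group of $\sfP$ is $\Z[W]$, with $w=[\Delta_w]=[\nabla_w]$. Hence $[\Wak_\lambda]=[\Delta_{\st(\lambda)}]$, and the perverse sheaf $\Psi(\scO(\lambda))$ has the same composition factors as $\Delta_\lambda^{\IW}$. These are $\IC_\lambda^{\IW}$, once, and simple objects with smaller support. By induction the essential image of $\Psi$ contains all simple objects, so $\Psi$ is essentially surjective. \qed

\section{The regular quotient when the center is a torus}\label{sec:connected}

In this section we deduce Theorem~\ref{thm:main} under our running assumption, in the following form.

\begin{thm}\label{thm:connected}
We have $\widetilde{\sfP}^0=\sfP^0$ and $H=Z_{\bB}=Z$. Moreover $\Av$ induces an equivalence $\sfP^0 \simto \sfP^0_{\IW}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:AB}, any object of $\sfP_{\IW}$ is isomorphic to $\Psi(E^\bullet)$ for a bounded complex $E^\bullet$ of vector bundles. It is then isomorphic to $\Av(X)$, where $X$ is the degree-$0$ cohomology of the complex $\Phi(E^\bullet)$. In view of (E), the functor $\sfP^{\mathrm{asp}} \to \sfP_{\IW}$ is an equivalence. Passing to quotients gives the last claim. We also see that any object of $\sfP^{\mathrm{asp}}$, hence of $\sfP^0$, is a subquotient of the image of some $\Phi(E^0) \in \sfW$. Thus $\widetilde{\sfP}^0=\sfP^0$.

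Next we show that $M^H=M^{Z_{\bB}}$ for all $M \in \Rep(\bB)$. Since roots are trivial on $Z_{\bB}$, we may twist $M$ by an element of the root lattice and assume that all its weights are antidominant. Then $X=\Phi(M \otimes \scO)$ is an extension of standard objects. By (B), no nonzero subobject of $X$ is killed by $\Pi$. As $\delta$ is simple, the definition of morphisms in a Serre quotient gives
\[
\Hom_{\sfP}(\delta,X)=\Hom_{\sfP^0}(\Pi\delta,\Pi X)=M^H.
\]
Consider the maps
\[
\Hom(\scO,M \otimes \scO) \xrightarrow{\Phi} \Hom_{\sfP}(\delta,X) \xrightarrow{\Av} \Hom(\Delta_0^{\IW},\Av(X)).
\]
Their composition is bijective by Theorem~\ref{thm:AB}. The second one is injective, because $\delta$ is simple and $\Av(\delta) \neq 0$. So the first one is bijective. Every vector in $M^H$ is therefore the value at $u$ of a $\bB$-equivariant map $\bU \to M$, and is fixed by $Z_{\bB}$.

By Chevalley's theorem~\cite[Theorem~4.27]{milne}, $H$ is the scheme-theoretic stabilizer of a line $L$ in some $M \in \Rep(\bB)$. The character of $H$ on $L$ is trivial on $H \cap \bU$. It thus comes from a subgroup scheme of $\bT$, and extends to $\bB$. After a twist we have $L \subset M^H=M^{Z_{\bB}}$, so that $Z_{\bB} \subset H$. We conclude using Lemma~\ref{lem:normalize} and~\eqref{eqn:cotner}.
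\end{proof}

\section{The general case}\label{sec:general}

In this section $G$ is arbitrary, and we complete the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with a larger group}

Let $G'=(G \times T)/\mathrm{Z}(G)$, for the antidiagonal embedding of the scheme-theoretic center. This group contains $G$, has the same derived subgroup, and its center is a torus. Objects attached to $G'$ carry a prime. The dual morphism $\bG' \to \bG$ is a central extension as in~\S\ref{ss:centralizers}, with $X^*(S)=\Lambda'/\Lambda$.

Let $\Lambda_0' \subset \Lambda'$ be the lattice of central cocharacters of $G'$. Then $\Lambda'/\Lambda'_0$ is $\Lambda_{\mathrm{ad}}:=\Hom(\Z\fR,\Z)$, so $\Gamma$ is the $\ell$-primary part of $\Lambda'/(\Lambda+\Lambda_0')$. The latter group is the character group of $S \cap \mathscr{D}\bG'$. Lemma~\ref{lem:K} therefore gives an embedding
\begin{equation}\label{eqn:K-Gamma}
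K \subset \Spec \bk[\Gamma].
\end{equation}

Up to nilpotents, $\Fl_G$ is a union of connected components of $\Fl_{G'}$~\cite[\S6]{pr}. This identification is compatible with convolution, central sheaves and their monodromy, Wakimoto sheaves and Iwahori--Whittaker sheaves. In particular $\sfP_{\IW}$ is a direct summand of its analogue for $G'$.

Let $\sfP_{\mathrm{u}}$ be the category of perverse sheaves on $\Fl_{G'}$ equivariant under the pro-unipotent radical of $\Iw'$, and let $\sfP_{\mathrm{u}}^0$ be its regular quotient. Then $\sfP$ consists of the objects of $\sfP_{\mathrm{u}}$ which are supported on $\Fl_G$ and $T$-equivariant. Let $\sfP^\flat \subset \sfP$ consist of those which are $T'$-equivariant. Both are full subcategories stable under subquotients. So their regular quotients are full subcategories
\[
\sfC^\flat \subset \sfC := \sfP^0 \subset \sfP^0_{\mathrm{u}}.
\]
Set $\sfM=\sfP^0_{\IW}$. By reduction to simple objects, (D) shows that convolution gives exact right actions of $\sfC$ on $\sfM$, and of the regular quotient for $G'$ on $\sfP_{\mathrm{u}}^0$.

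We apply Theorem~\ref{thm:connected} to $G'$, and take $u$ to be the element it provides. The components of $\Fl_G$ correspond to the representations of $\mathrm{Z}_{\bG'}(u)$ which are trivial on $S$, as one checks on the simple objects $\Pi\Wak_\lambda$. By Lemma~\ref{lem:K} we obtain equivalences
\[
\omega : \sfC^\flat \simto \Rep(Z_{\bB}), \qquad \Av : \sfC^\flat \simto \sfM.
\]
The first one is monoidal and takes $\sZ^0$ to restriction and $\sm^0$ to $u$. We use them to identify $\sfM$ with $\Rep(Z_{\bB})$. Then $\Av$ induces a functor
\[
\VV : \sfC \to \Rep(Z_{\bB}).
\]
It is exact and kills no simple object, so it is faithful. For $\scF \in \sfC$ and $X \in \sfC^\flat$ we have $\VV(\scF \star^0 X)=\VV(\scF) \otimes \omega(X)$.

\subsection{The abelian category}

The torus $T' \times \Gm$ acts on $\Fl_{G'}$, where $t \in \Gm$ acts by the loop rotation $z \mapsto tz$. Each cocharacter $\gamma$ of this torus defines a natural unipotent monodromy automorphism $c_{\scF}(\gamma)$ of $\scF \in \sfP_{\mathrm{u}}$, which is multiplicative in $\gamma$. It commutes with restriction to stable subvarieties, and with right convolution by $\Iw' \rtimes \Gm$-equivariant objects. For cocharacters of $T'$, it commutes with right convolution by all $\Iw'$-equivariant objects. A perverse sheaf is equivariant under a subtorus if and only if the cocharacters of this subtorus act trivially. For these facts see~\cite[\S2, \S10.1]{br1}.

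For $\scF \in \sfP$, both $\Lambda$ and $\Lambda_0'$ act trivially. A unipotent automorphism has order a power of $\ell$, so $\Lambda'$ acts through $\Gamma$. This action descends to $\sfC$. An object of $\sfC$ with trivial action lies in $\sfC^\flat$, since it is the image of the $\Gamma$-invariants of any representative. Thus $\VV$ lifts to an exact functor $\widetilde{\VV} : \sfC \to \Rep(Z_{\bB} \times \Gamma)$.

\begin{prop}\label{prop:abelian}
The functor $\widetilde{\VV}$ is an equivalence. There is an object $Q \in \sfP$ supported on $G/B$ such that $\widetilde{\VV}(Q)=\bk[\Gamma]$, with trivial action of $Z_{\bB}$.
\end{prop}

\begin{proof}
Since $\Gamma$ is an $\ell$-group, $\widetilde{\VV}$ induces a bijection on simple objects. Suppose that it sends an extension $\scF$ of two simple objects to a split extension. By faithfulness, $\Gamma$ acts trivially on $\scF$. So $\scF$ lies in $\sfC^\flat$, and the extension splits. Thus $\widetilde{\VV}$ is bijective on $\Hom$ and injective on $\Ext^1$ between simple objects. By induction on lengths and the five lemma, the same is true for all objects. In particular $\widetilde{\VV}$ is fully faithful, and its essential image is stable under subquotients~\cite[Lemma~7.12]{brr}.

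Let $\Xi$ be the projective cover of $\delta$ among perverse sheaves on $G/B$ equivariant under the unipotent radical of $B$. By~\cite[\S\S9--10]{br1}, monodromy induces an isomorphism
\[
\bk[\Lambda_{\mathrm{ad}}]/\mathfrak{j} \simto \End(\Xi),
\]
where $\mathfrak{j}$ is generated by the $\Wf$-invariant elements of the augmentation ideal. These elements are spanned by the sums $\sum_{\nu \in \Wf\lambda}(e^\nu-1)$.

Since $\Wf$ acts trivially on $\Gamma$, the image of such a sum in $\bk[\Gamma]$ is $|\Wf\lambda| \cdot (e^{\bar\lambda}-1)$. We have $\sum_{\nu \in \Wf\lambda} \nu=0$ in $\Lambda_{\mathrm{ad}}$, so $|\Wf\lambda| \cdot \bar\lambda=0$ in $\Gamma$. Hence either $\ell$ divides $|\Wf\lambda|$, or $\bar\lambda=0$. In both cases the image vanishes, and we obtain a surjection $\End(\Xi) \to \bk[\Gamma]$.

Let $\mathfrak{a}$ be its kernel, and set $Q=\Xi/\mathfrak{a}\Xi$. Then $Q \in \sfP$, and $\Hom(\Xi,Q)=\bk[\Gamma]$ by projectivity. So $\delta$ has multiplicity $|\Gamma|$ in $Q$, and $\bk[\Gamma]$ acts faithfully on $\Pi Q$. By (E), $\Av(Q)$ is a direct sum of $|\Gamma|$ copies of $\Delta_0^{\IW}$. Hence $\widetilde{\VV}(Q)$ is a faithful $\bk[\Gamma]$-module of dimension $|\Gamma|$, with trivial action of $Z_{\bB}$. The algebra $\bk[\Gamma]$ has simple socle, so this module is free.

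For $X \in \sfC^\flat$ we now have $\widetilde{\VV}(Q \star^0 X)=\bk[\Gamma] \otimes \omega(X)$. Every representation of $Z_{\bB} \times \Gamma$ is a quotient of such a module, which proves essential surjectivity.
\end{proof}

\subsection{Construction of the monoidal functor}

Since $\star^0$ is exact, the Drinfeld center of $\sfC$ is abelian, and the forgetful functor to $\sfC$ is exact and faithful. Let $\mathsf{E}$ be the full subcategory of the center formed by the subquotients of the objects $\sZ^0(V)$. It is abelian and monoidal, and we have monoidal functors
\[
\Rep(\bG) \to \mathsf{E} \to \sfC^\flat \cong \Rep(Z_{\bB}).
\]
By Tannakian reconstruction~\cite[\S2]{dm}, $\mathsf{E}$ is the category of finite-dimensional comodules over a bialgebra $L$, and these functors come from morphisms $\scO(\bG) \to L \to \scO(Z_{\bB})$. The first morphism is surjective, because every comodule is a subquotient of a $\bG$-module.

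Thus $Z_1=\Spec L$ is a closed submonoid scheme of $\bG$, hence a subgroup scheme, and it contains $Z_{\bB}$. By (A), each $\sm_V^0$ is a morphism in $\mathsf{E}$, so $Z_1 \subset Z$. We set
\[
K_1=Z_1/Z_{\bB} \subset K, \qquad A=\scO(K_1).
\]
By~\eqref{eqn:K-Gamma}, $A$ is a local algebra of dimension at most $|\Gamma|$.

For $\scF \in \sfC$, let $\theta_{\scF}$ be the exact endofunctor $(-) \star^0 \scF$ of $\sfM=\Rep(Z_{\bB})$. The half-braidings of the objects of $\mathsf{E}$ make it a module functor over $\mathsf{E}=\Rep(Z_1)$, compatibly with products in $\sfC$. Induction identifies $\Rep(Z_{\bB})$ with the category of right $A$-modules in $\Rep(Z_1)$. By the Eilenberg--Watts argument (see~\cite[\S7.11]{egno}), $\theta \mapsto \theta(A)$ is an equivalence from right exact module endofunctors to $A$-bimodules in $\Rep(Z_1)$, under which composition becomes tensor product over $A$. We obtain a monoidal functor
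\[
\Theta : \sfC \to \Coh^{Z_1}(K_1 \times K_1), \qquad \scF \mapsto \theta_{\scF}(A).
\]
For $X \in \sfC^\flat$, the half-braidings with $X$ are flips, by naturality. So $\Theta(X)$ is the equivariant sheaf on the diagonal with fiber $\omega(X)$. In particular $\Theta\sZ^0(V)=V \otimes \scO_\Delta$, and $\Theta(\sm_V^0)$ is the action of $u$.

The normal subgroup $Z_{\bB}$ acts trivially on $K_1$. Hence restriction to $K_1 \times \{e\}$ identifies $\Coh^{Z_1}(K_1 \times K_1)$ with the category of $A$-modules in $\Rep(Z_{\bB})$. Sheaves on the diagonal correspond to modules killed by the maximal ideal $\mathfrak{m}$ of $A$. Under this identification, $\Theta(\scF)$ is $\theta_{\scF}(\bk)=\VV(\scF)$ with a natural action of $A$. Moreover $\Theta(\scF \star^0 X)=\Theta(\scF) \otimes \omega(X)$ for $X \in \sfC^\flat$.

\begin{lem}\label{lem:phi}
There is an algebra morphism $\phi : A \to \bk[\Gamma]$ such that, under Proposition~\ref{prop:abelian}, $\Theta$ is restriction of scalars along $\phi$.
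\end{lem}

\begin{proof}
By naturality, the action of $A$ on $\VV(Q)=\bk[\Gamma]$ commutes with $\Gamma$. It is therefore given by a morphism $\phi$. Then $A$ acts through $\phi$ on each $\VV(Q \star^0 X)=\bk[\Gamma] \otimes \omega(X)$. Every object of $\sfC$ is a quotient of some $Q \star^0 X$, and the lemma follows by naturality.
\end{proof}

\subsection{Loop rotation}

It remains to show that $\phi$ is an isomorphism. The geometric input is the following.

\begin{lem}\label{lem:key}
Let $\scF \in \sfP$ be supported on $G/B$. If $\Theta(\scF)$ is scheme-theoretically supported on the diagonal, then $\Gamma$ acts trivially on $\Pi\scF$.
\end{lem}

\begin{proof}
Let $V \in \Rep(\bG)$, and let $X \subset \sZ^0(V)$ be a subobject. We first note that in $\sfC$ we have
\begin{equation}\label{eqn:preserve}
\sigma_{V,\scF}(X \star^0 \scF)=\scF \star^0 X.
\end{equation}
Indeed, since $\VV$ is exact and faithful, this says that the structure isomorphism $\theta_{\scF}(V) \cong \theta_{\scF}(\bk) \otimes V$ sends $\theta_{\scF}(\omega X)$ onto $\theta_{\scF}(\bk) \otimes \omega X$. This property depends only on the module functor $\theta_{\scF}$. It holds for the functors attached to objects of $\sfC^\flat$, and by assumption $\theta_{\scF}$ is isomorphic to one of them.

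Let $\pi : \Fl_{G'} \to \Gr_{G'}$ be the projection to the affine Grassmannian. For $\lambda \in \Lambda'$ antidominant, let $\Gr_\lambda$ be the spherical orbit of $z^\lambda$, and $O_\lambda$ its $\Iw'$-orbit. Then $O_\lambda$ is open in $\Gr_\lambda$, has dimension $-\hgt(\lambda)$, and is the image of the orbit of $\st(\lambda)$ in $\Fl_{G'}$. Let $V_\lambda$ be the simple $\bG'$-module with lowest weight $\lambda$. By (C), $\sZ(V_\lambda)$ is supported over $\overline{\Gr_\lambda}$, and the first step of its filtration is $\Wak_\lambda$.

Fix such a $\lambda$. Since $\Lambda+\Lambda_0'$ has finite index in $\Lambda'$, there is an antidominant $\lambda' \in \Lambda'$ with $\nu:=\lambda+\lambda' \in \Lambda$. Then $V=V_\lambda \otimes V_{\lambda'}$ is a $\bG$-module. The first step of the filtration of $\sZ(V)$ is $\Wak_\nu=\Wak_\lambda \star \Wak_{\lambda'}$.

The cocharacter $\gamma : t \mapsto (\lambda(t)^{-1},t)$ of $T' \times \Gm$ fixes the fiber $\pi^{-1}(z^\lambda)=z^\lambda G' \Iw'/\Iw'$ pointwise. Consider the perverse sheaf and the endomorphism
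\[
Y=\scF \star \sZ(V_\lambda) \in \sfP_{\mathrm{u}}, \qquad a=c_Y(\gamma)-\id \in \End(Y).
\]
As $\scF$ is supported on $G/B$, the sheaf $Y$ is supported over $\overline{\Gr_\lambda}$. The endomorphism $a$ vanishes on $\pi^{-1}(z^\lambda)$. By equivariance it vanishes on $\pi^{-1}(O_\lambda)$. So its image $N$ is supported over $\overline{\Gr_\lambda} \smallsetminus O_\lambda$, which has dimension less than $-\hgt(\lambda)$.

It follows that $N \star \sZ(V_{\lambda'})$ is supported over a closed $\Iw'$-stable subset of dimension less than $-\hgt(\nu)$. This subset does not meet $O_\nu$. On the other hand, $\Wak_\nu \star \scF=\Delta_{\st(\nu)} \star \scF$ is an extension by zero from $\pi^{-1}(O_\nu)$. Hence there is no nonzero morphism from $\Wak_\nu \star \scF$ to $N \star \sZ(V_{\lambda'})$, and the composition
\[
\Wak_\nu \star \scF \to \sZ(V) \star \scF \xrightarrow{\sigma} \scF \star \sZ(V)=Y \star \sZ(V_{\lambda'}) \xrightarrow{a \star \id} Y \star \sZ(V_{\lambda'})
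\]
is zero.

We pass to $\sfP_{\mathrm{u}}^0$. By~\eqref{eqn:preserve}, the image of the first two arrows is the subobject $\scF \star^0 \Wak_\lambda \star^0 \Wak_{\lambda'}$. Thus $a \star \id$ vanishes on it. Since $\Wak_{\lambda'}$ is invertible, $\gamma$ has trivial monodromy on $\scF \star^0 \Wak_\lambda$. But $\Wak_\lambda$ is $\Iw' \rtimes \Gm$-equivariant, and loop rotation acts trivially on $G/B$. So this monodromy is $c_{\scF}(\lambda)^{-1} \star \id$. Since $\Wak_\lambda$ is invertible, $\lambda$ acts trivially on $\Pi\scF$. The antidominant weights generate $\Lambda'$, and the lemma follows.
\end{proof}

\subsection{End of the proof}

Consider the quotient $\scF=Q/\phi(\mathfrak{m})Q$, which is supported on $G/B$. We have $\widetilde{\VV}(\scF)=\bk[\Gamma]/\phi(\mathfrak{m})\bk[\Gamma]$. By Lemma~\ref{lem:phi}, $\Theta(\scF)$ is killed by $\mathfrak{m}$, hence is supported on the diagonal. By Lemma~\ref{lem:key}, $\Gamma$ acts trivially on $\widetilde{\VV}(\scF)$. Therefore $\bk[\Gamma]=\bk+\phi(\mathfrak{m})\bk[\Gamma]$, and $\phi$ is surjective by Nakayama's lemma.

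By~\eqref{eqn:K-Gamma} we have
\[
\dim A \leq \dim \scO(K) \leq |\Gamma|.
\]
So $\phi$ is an isomorphism and both inequalities are equalities. In other words $K_1=K \cong \Spec \bk[\Gamma]$ and $Z_1=Z$. By Lemma~\ref{lem:phi}, the monoidal functor $\Theta : \sfP^0 \to \Coh^Z(K \times K)$ is an equivalence. Its compatibility with $\sZ^0$ and $\sm^0$ was checked when it was constructed, and the description of the abelian category $\sfP^0$ is Proposition~\ref{prop:abelian}. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{EGNO}

\bibitem[AR]{ar} P.~Achar and S.~Riche, \emph{Central sheaves on affine flag varieties}, monograph.

\bibitem[AB]{ab} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009), 135--183.

\bibitem[B1]{bez} R.~Bezrukavnikov, \emph{On tensor categories attached to cells in affine Weyl groups}, Adv. Stud. Pure Math. \textbf{40} (2004), 69--90.

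\bibitem[B2]{bez-tilting} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006), 327--357.

\bibitem[B3]{be} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES \textbf{123} (2016), 1--67.

\bibitem[BR1]{br1} R.~Bezrukavnikov and S.~Riche, \emph{A topological approach to Soergel theory}, arXiv:1807.07614.

\bibitem[BR2]{br2} R.~Bezrukavnikov and S.~Riche, \emph{Modular affine Hecke category and regular centralizer}, arXiv:2206.03738.

\bibitem[BR3]{br3} R.~Bezrukavnikov and S.~Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[BRR]{brr} R.~Bezrukavnikov, S.~Riche and L.~Rider, \emph{Modular affine Hecke category and regular unipotent centralizer}, arXiv:2005.05583.

\bibitem[C1]{cotner} S.~Cotner, \emph{Springer isomorphisms over a general base scheme}, arXiv:2211.08383.

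\bibitem[C2]{cotner2} S.~Cotner, \emph{Central isogenies and conjugacy classes in reductive groups}, arXiv:2607.00088.

\bibitem[DM]{dm} P.~Deligne and J.~Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[De]{demazure} M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. \textbf{33} (1976), 271--272.

\bibitem[DT]{dt} G.~Dhillon and J.~Taylor, \emph{The universal monodromic Arkhipov--Bezrukavnikov equivalence}, arXiv:2501.14156.

\bibitem[EGNO]{egno} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[Ga]{gaitsgory} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. \textbf{144} (2001), 253--280.

\bibitem[Ja]{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

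\bibitem[Mi]{milne} J.~Milne, \emph{Algebraic groups}, Cambridge University Press, 2017.

\bibitem[PR]{pr} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[Ta]{taylor} J.~Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

\end{thebibliography}

\end{document}
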